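\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\af}{\alpha}
\newcommand{\ld}{\lambda}
\newcommand{\Prim}{{\mathrm{Prim}}}
\newcommand{\card}{{\mathrm{card}}}

\title[Topological dimension zero and finite groups]{A short proof that
crossed products by finite groups preserve topological dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Pasnicu and Phillips showed that topological dimension zero passes from a
C*-algebra to its crossed product and its fixed point algebra under any
action of a finite abelian group. We give a short elementary proof, which
works for all finite groups and needs no separability. It uses a single
property of the inclusion of the algebra~$A$ in the crossed product~$B$:
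there is a linear map $T \colon B \to A$ with $T (b) \geq b$ for every
positive~$b.$
\end{abstract}

\maketitle

A C*-algebra~$A$ has \emph{topological dimension zero}
(Remark~2.5(vi) of~\cite{BP}) if each open subset of $\Prim (A)$ is a union
of compact open sets. Theorem~3.17 of~\cite{PP1}, due to Pasnicu and
Phillips, states that if $A$ has this property and $\af$ is any action of a
finite abelian group~$G$ on~$A,$ then the crossed product $C^* (G, A, \af)$
and the fixed point algebra $A^{\af}$ have it too. The purpose of this note
is to give a simpler proof, in which $G$ need not be abelian.

The argument in Section~3 of~\cite{PP1} realizes $A$ as the fixed point
algebra of the dual action. It compares the compact ideals of an algebra
with those of a fixed point algebra, and then passes from invariant ideals
to arbitrary ones by induction over the subsets of the group, using the
decomposition in Lemma~5.3.3 of~\cite{Ph}. For separable algebras there is a
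second route. By~\cite{PP3}, topological dimension zero for~$A$ is then
equivalent to the weak ideal property for ${\mathcal{O}}_2 \otimes A,$ to
which Corollary~8.10 of~\cite{PP2} applies. This route needs both duality
and the theory of purely infinite algebras. The widest class of groups we
know to have been treated is that of finite solvable groups, acting on
separable algebras, by Pasnicu and Rouzbehani~\cite{PRz}. (We quote this
result from their abstract, and have not seen its proof.)

Our proof uses no duality, invariant ideals, induction, or tensor products.
They are replaced by Lemma~\ref{L-Meet}, which comes from one inequality for
an approximate identity. Section~\ref{Sec:Dom} contains this lemma and the
resulting permanence theorem for inclusions; no group appears there. In
Section~\ref{Sec:CP} we check that the theorem applies to finite groups, and
conclude that if one of $A,$ $C^* (G, A, \af),$ and $A^{\af}$ has
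topological dimension zero, then all three do.

Several ideas are borrowed. Our hypothesis on inclusions is a form of the
Pimsner--Popa inequality~\cite{PiPo}. Transferring a property by finding
pieces of the smaller algebra inside pieces of the larger one is the
strategy of~\cite{PP2}, and Lemma~\ref{L-Meet} is similar in spirit to the
ring theoretic incomparability theorem of~\cite{LP}. In the proof of
Theorem~\ref{T-Dom}, the plan of removing all compact open sets and studying
what is left follows the proof in~\cite{PP3} that the weak ideal property
implies topological dimension zero. The last step of that theorem adapts the
proof of Proposition~2.6 of~\cite{BP}, as does Lemma~3.7 of~\cite{PP1}. No
result of these papers is assumed.

C*-algebras need not be unital or separable, ideals are closed and two
sided, and compact sets need not be closed or Hausdorff. We write $B_{+}$
for the positive cone of~$B.$ Results of \cite{PP1} and~\cite{PP2} are
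numbered as in the arXiv versions. All we need about primitive ideals is the
following textbook material.

\begin{prp}\label{P-Std}
The following hold for every C*-algebra~$B$ and every $b \in B.$
\begin{enumerate}
\item\label{P-Std-Id}
The map $I \mapsto \{ P \in \Prim (B) \colon I \not\subset P \}$ is a
bijection from ideals to open sets. The set corresponding to~$I$ is
homeomorphic to $\Prim (I),$ and its complement to $\Prim (B / I).$
\item\label{P-Std-Norm}
The set $\{ P \in \Prim (B) \colon \| b + P \| > 1 \}$ is open, and the set
$\{ P \in \Prim (B) \colon \| b + P \| \geq 1 \}$ is compact.
\item\label{P-Std-Sup}
If $\sigma$ is a nonzero representation of~$B,$ then $\| \sigma (b) \|$ is
the supremum of $\| b + P \|$ over the primitive ideals
$P \supset \ker (\sigma).$
\item\label{P-Std-Her}
The primitive ideal space of a hereditary subalgebra of~$B$ is homeomorphic
to an open subset of $\Prim (B).$
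\end{enumerate}
\end{prp}

\begin{proof}
In~\cite{Dx}, see Section~3.2 for~(\ref{P-Std-Id}), see 3.3.2 and~3.3.7
for~(\ref{P-Std-Norm}), and apply 2.7.3 to $B / \ker (\sigma)$
for~(\ref{P-Std-Sup}). For~(\ref{P-Std-Her}), see Theorem~5.5.5
of~\cite{Mr}.
\end{proof}

Having a base of compact open sets clearly passes to open subspaces. It also
passes to closed subspaces, since a closed set meets a compact set in a
compact set. Thus, by (\ref{P-Std-Id}) and~(\ref{P-Std-Her}), topological
dimension zero passes to ideals, quotients, and hereditary subalgebras.

\section{Dominating subalgebras and topological dimension
zero}\label{Sec:Dom}

This section shows that topological dimension zero passes upwards from
subalgebras of the following kind.

\begin{dfn}\label{D-Dom}
A C*-subalgebra $A$ of a C*-algebra~$B$ \emph{dominates}~$B$ if there is a
bounded linear map $T \colon B \to A$ such that $T (b) \geq b$ for all
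$b \in B_{+}.$
\end{dfn}

For example, if there is a conditional expectation from $B$ onto~$A$ of
finite index in the sense of~\cite{FK}, then a multiple of it will serve
as~$T.$

\begin{lem}\label{L-Meet}
Suppose that $A$ dominates~$B.$ Let $I \subset B$ be an ideal, and let $\pi$
be a representation of~$B$ on a nonzero Hilbert space such that $\pi |_I$ is
nondegenerate. Then $\pi (A) \cap \pi (I) \neq \{ 0 \}.$
\end{lem}

\begin{proof}
Let $T$ be as in Definition~\ref{D-Dom}, and let $(e_{\ld})$ be an
increasing approximate identity for~$I$ consisting of positive contractions.
Then $\pi (e_{\ld}) \to 1$ strongly. Set
\[
s = \sup_{\ld} \| \pi (T (e_{\ld})) \|.
\]
This number is finite, and $s \geq 1$ because $T (e_{\ld}) \geq e_{\ld}.$
For $\mu \geq \ld$ we have $e_{\mu} - e_{\ld} \leq T (e_{\mu} - e_{\ld}),$
so
\[
\pi (T (e_{\ld})) + \pi (e_{\mu}) - \pi (e_{\ld})
  \leq \pi (T (e_{\mu}))
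  \leq s \cdot 1.
\]
Taking the strong limit over~$\mu$ gives
\begin{equation}\label{Eq:Key}
\pi (T (e_{\ld})) - (s - 1) \cdot 1 \leq \pi (e_{\ld}).
\end{equation}

Fix $\ld$ with $\| \pi (T (e_{\ld})) \| > s - 1,$ and set
$a = f (T (e_{\ld})),$ where $f (t) = \max (t - (s - 1), \, 0).$ Then
$a \in A_{+}$ because $f (0) = 0,$ and $\pi (a) \neq 0$ by the choice
of~$\ld.$ Multiplying~(\ref{Eq:Key}) on the left and right by $\pi (a),$ we
get
\[
0 \leq \pi (a)^3 \leq \pi (a e_{\ld} a) \in \pi (I).
\]
Being an ideal, $\pi (I)$ is hereditary in $\pi (B).$ So it contains the
nonzero element $\pi (a)^3$ of $\pi (A).$
\end{proof}

\begin{thm}\label{T-Dom}
If $A$ dominates~$B$ and $A$ has topological dimension zero, then $B$ has
topological dimension zero.
\end{thm}

\begin{proof}
Let $U \subset \Prim (B)$ be the open set corresponding to an ideal~$I.$ Let
$Y$ be the set of points of~$U$ which lie in no compact open subset of~$U,$
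and suppose that $Y \neq \varnothing.$ For $P \in Y$ choose an irreducible
representation $\pi_P$ of~$B$ with kernel~$P.$ Its restriction to~$I$ is
nonzero, hence nondegenerate. So Lemma~\ref{L-Meet} applies to
$\pi = \bigoplus_{P \in Y} \pi_P,$ and $D = \pi (A) \cap \pi (I)$ is
nonzero.

Since $D$ is an ideal in the quotient $\pi (A)$ of~$A,$ it has topological
dimension zero. Choose a nonempty compact open set $W \subset \Prim (D),$
with corresponding ideal $L \subset D.$ The open sets
$\{ Q \in \Prim (D) \colon \| c + Q \| > 1 \},$ for $c \in L_{+},$
cover~$W.$ Take a finite subcover, and let $d$ be the sum of the elements
$c$ which occur in it. Then $\| d + Q \| > 1$ for $Q \in W,$ and $d \in Q$
for $Q \notin W.$ By Proposition~\ref{P-Std}(\ref{P-Std-Sup}), the image
of~$d$ in any representation of~$D$ is therefore zero or has norm greater
than~$1.$

Choose $b \in I$ with $\pi (b) = d.$ For $P \in Y,$ restriction to the
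Hilbert space of~$\pi_P$ is a representation of~$D$ which sends $d$ to
$\pi_P (b).$ Hence
\begin{equation}\label{Eq:Gap}
\| b + P \| \in \{ 0 \} \cup (1, \infty)
\quad {\mbox{for all $P \in Y.$}}
\end{equation}
Since $d \neq 0,$ there is $P_0 \in Y$ with $\| b + P_0 \| > 1.$

Now set
\[
V = \{ P \in \Prim (B) \colon \| b + P \| > 1 \},
\qquad
Z = \{ P \in \Prim (B) \colon \| b + P \| \geq 1 \}.
\]
Then $P_0 \in V \subset Z \subset U.$ By
Proposition~\ref{P-Std}(\ref{P-Std-Norm}), $V$ is open and $Z$ is compact,
so $Z \setminus V$ is compact. This last set misses~$Y$ by~(\ref{Eq:Gap}),
so it is contained in a finite union~$C$ of compact open subsets of~$U.$
Thus $V \cup C = Z \cup C$ is a subset of~$U$ which is both open and
compact, and it contains~$P_0.$ This contradicts $P_0 \in Y.$
\end{proof}

\section{Crossed products and fixed point algebras}\label{Sec:CP}

It remains to see that finite group actions give dominating subalgebras.
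Throughout this section, $G$ is a finite group, $n = \card (G),$ and $\af$
is an arbitrary action of~$G$ on a C*-algebra~$A.$ Each element of
$C^* (G, A, \af)$ has a unique expression $\sum_{g \in G} a_g u_g,$ where
$a_g \in A$ and the $u_g$ are the canonical unitary multipliers. The
canonical conditional expectation~$E$ sends this element to~$a_1.$ The
inequalities behind the next lemma are well known.

\begin{lem}\label{L-GpDom}
The algebra $A$ dominates $C^* (G, A, \af),$ and $A^{\af}$ dominates~$A.$
\end{lem}

\begin{proof}
For the first statement take $T = n E.$ Given $x \in C^* (G, A, \af),$ write
$x = \sum_{g \in G} x_g$ with $x_g \in A u_g.$ Since
$x_g^* x_h \in A u_{g^{-1} h},$ we have
$E (x^* x) = \sum_{g \in G} x_g^* x_g.$ Therefore
\[
n E (x^* x) - x^* x
  = \frac{1}{2} \sum_{g, h \in G} (x_g - x_h)^* (x_g - x_h)
  \geq 0.
\]
For the second statement take $T = \sum_{g \in G} \af_g.$
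\end{proof}

\begin{thm}\label{T-Main}
For any action $\af$ of any finite group~$G$ on a C*-algebra~$A,$ these
three conditions are equivalent:
\begin{enumerate}
\item\label{T-Main-A}
$A$ has topological dimension zero.
\item\label{T-Main-CP}
$C^* (G, A, \af)$ has topological dimension zero.
\item\label{T-Main-FP}
$A^{\af}$ has topological dimension zero.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{L-GpDom} and Theorem~\ref{T-Dom}, (\ref{T-Main-A})
implies~(\ref{T-Main-CP}) and (\ref{T-Main-FP}) implies~(\ref{T-Main-A}).

To get from (\ref{T-Main-CP}) to~(\ref{T-Main-FP}) we use, as
in~\cite{PP1}, Rosenberg's observation~\cite{Rs} that $A^{\af}$ is a corner
of the crossed product. The projection $p = n^{-1} \sum_{g \in G} u_g$
commutes with~$A^{\af},$ and for $a \in A$ and $h \in G$ we have
\[
E (a p) = \frac{1}{n} a
\qquad {\mbox{and}} \qquad
p a u_h p = \frac{1}{n} \sum_{g \in G} \af_g (a) p.
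\]
So $a \mapsto a p$ is an isomorphism from $A^{\af}$ onto the hereditary
subalgebra $p C^* (G, A, \af) p,$ which inherits topological dimension zero.
\end{proof}

Theorem~3.17 of~\cite{PP1} is the statement that (\ref{T-Main-A}) implies
(\ref{T-Main-CP}) and~(\ref{T-Main-FP}) when $G$ is abelian. That
(\ref{T-Main-FP}) implies~(\ref{T-Main-A}) was shown in Theorem~3.14
of~\cite{PP1} under an extra hypothesis on compact ideals, and
in~\cite{PP3} for separable~$A.$

We end with a second use of Lemma~\ref{L-Meet}. Let $K$ be the algebra of
compact operators on~$l^2.$ Following Definition~8.1 of~\cite{PP2}, we say
that $A$ has the \emph{weak ideal property} if $I / J$ contains a nonzero
projection whenever $J \subsetneq I$ are ideals in $K \otimes A.$ The
abelian case of the next result is in Corollary~8.10 of~\cite{PP2}.

\begin{prp}\label{P-WIP}
If $A$ has the weak ideal property, then so does $C^* (G, A, \af).$
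\end{prp}

\begin{proof}
Set $B = K \otimes C^* (G, A, \af),$ which is the crossed product of
$K \otimes A$ by ${\mathrm{id}}_K \otimes \af.$ Let $J \subsetneq I$ be
ideals in~$B.$ Choose a nondegenerate representation of~$I$ with kernel~$J,$
and extend it to a representation $\pi$ of~$B$ on the same Hilbert space. By
Lemma~\ref{L-GpDom} and Lemma~\ref{L-Meet},
$\pi (K \otimes A) \cap \pi (I)$ is a nonzero ideal in a quotient of
$K \otimes A.$ It therefore contains a nonzero projection, and hence so does
$\pi (I) \cong I / J.$
\end{proof}

\end{document}
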